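# On Fibers of Repelling Periodic Points and Impressions of Rational Rays

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction · 2. Fibers and Impressions · 3. Fibers of Repelling Periodic Points · 4. Polynomials Without Indifferent Orbits · A. Classical Results on Rays and Riemann Maps · References

**Abstract.** Schleicher proved that a repelling periodic or preperiodic point in a connected polynomial Julia set has trivial fiber if its orbit can be separated from the critical values and from the closures of the periodic bounded Fatou components. He deduced that rational rays of $z^d+c$ have one-point impressions when there is no indifferent orbit. We give short proofs of both results, the second for all polynomials with connected Julia set. Instead of building small neighborhoods of the point, we suppose that its fiber is non-trivial and uniformize the complement. The first result then comes from a circle diffeomorphism with a fixed point, and the second from the degree of one holomorphic function.

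## 1. Introduction

The fiber of a point in a filled-in Julia set is what remains attached to it after all possible cuts along external rays. Fibers were introduced by Schleicher [S] as a tool for local connectivity. His main theorem [S, Theorem 3.5] says that repelling periodic and preperiodic points have trivial fibers under a separation hypothesis. Its main application [S, Corollary 3.9] concerns polynomials $z^d+c$ without indifferent orbits, including the infinitely renormalizable ones: their rational rays have trivial impressions, and their fibers form a partition.

The proof in [S] first shows that fibers map onto fibers as branched covers, using Sullivan's theorem and a study of the boundaries of Fatou components. It then builds a backward invariant neighborhood from the forward orbits of three kinds of separation lines. The application also uses the Yoccoz puzzle and renormalization.

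Other approaches are known. Kiwi [K1, K2] treated polynomials without irrationally indifferent orbits using puzzle pieces. Blokh and Oversteegen [BO] obtained trivial impressions from a fixed point theorem for plane continua, which rests on Bell's theory of index and variation; see also [BFMOT]. Blokh, Oversteegen, Ptacek and Timorin [BOPT, Theorem B] used Mañé's theorem on circle maps to decide when an invariant continuum is a polynomial-like filled Julia set. These last two theorems serve as tools in recent work on periodic fibers and puzzle ends [BHOT, GP].

None of this machinery is needed here. We only use that fibers map *into* fibers, which follows from a product formula (Lemma 3.1). So the fiber of a periodic point is a full continuum, forward invariant under an iterate, and we can study the dynamics through the Riemann map of its complement.

Section 2 recalls the definitions. Section 3 proves Schleicher's theorem (Theorem 3.3). Section 4 proves the application (Theorem 4.3), independently of Theorem 3.3. The main new ingredient is the counting argument in Proposition 4.1, which replaces the theory of variation. Borrowed ideas are credited in the remarks. The appendix states the four textbook results that we quote.

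## 2. Fibers and Impressions

A *continuum* is a non-empty compact connected subset of $\mathbb C$. A compact set is *full* if its complement has no bounded component. For a full continuum $X$ with more than one point, $\varphi_X:\overline{\mathbb C}-X\to\mathbb D$ denotes a Riemann map with $\varphi_X(\infty)=0$.

Let $K$ be such a continuum, and let $Q\subset\mathbb R/\mathbb Z$ be a set of angles whose external rays land. The following two definitions are from [S].

**Definition 2.1 (Separation Line).** A *separation line* consists of two rays with angles in $Q$, their landing points and, if these points differ, a simple curve joining them in the interior of $K$. It *separates* two points if it avoids both and they lie on different sides of it.

**Definition 2.2 (Fiber).** The *fiber* $Y(x)$ of $x\in K$ is the component containing $x$ of the set of points of $K$ that cannot be separated from $x$. It is *trivial* if $Y(x)=\{x\}$.

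*Remark.* A separation line through an interior point $x$ of $K$ can be *pushed off* $x$, leaving $x$ on whichever side we choose. To do so, apply a homeomorphism of the plane supported in a small disk around $x$.

The *impression* $I(\vartheta)$ is the set of all limits in $K$ of points on rays whose angles tend to $\vartheta$. It is a continuum, and every point of $\partial K$ belongs to some impression.

**Lemma 2.3 (Fibers are Full and Contain Impressions).** *Every fiber is a full continuum. Moreover, $I(\vartheta)\subset Y(x)$ if the ray at angle $\vartheta$ lands at $x$, or if $\vartheta\notin Q$ and $x\in I(\vartheta)$.*

*Proof.* Let $E$ be the set of points of $K$ that cannot be separated from $x$. Its complement is the union of $\mathbb C-K$ and certain sides of separation lines. These sets are open, connected and unbounded. Hence $E$ is compact and full, and so are its components.

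In both cases of the second claim, a separation line avoiding $x$ does not contain the ray at angle $\vartheta$. So all rays with angles near $\vartheta$ lie on one side of the line, and $I(\vartheta)$ lies in the closure of that side. Since $x\in I(\vartheta)$, this gives $I(\vartheta)\subset E$, and $I(\vartheta)$ is connected. ∎

*Remark.* These facts are also in [S, Lemmas 2.4 and 2.5].

## 3. Fibers of Repelling Periodic Points

From now on, $K$ is the connected filled-in Julia set of a monic polynomial $p$ of degree $d\ge2$. We assume that $Q$ is backward invariant: $d\vartheta\in Q$ implies $\vartheta\in Q$. This includes the choice in [S, Theorem 3.5], namely $\mathbb Q/\mathbb Z$ together with the grand orbits of the rays landing at critical values on boundaries of periodic Siegel disks.

The letter $f$ denotes an iterate of $p$, and "fixed" means fixed by $f$.

**Lemma 3.1 (Fibers Map Into Fibers).** *For every $x\in K$ we have $p(Y(x))\subset Y(p(x))$. In particular, if $Y(p(x))$ is trivial, then so is $Y(x)$.*

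*Proof.* Suppose that a separation line $\gamma:\mathbb R\to\mathbb C$ separates $p(x)$ from $p(y)$. We show that $x$ can be separated from $y$.

Choose the roots $\gamma_1(t),\dots,\gamma_d(t)$ of $p(u)=\gamma(t)$ continuously in $t$. This is possible because multiple roots occur for only finitely many $t$. Each $\gamma_j$ is injective, and it is a separation line because $Q$ and the interior of $K$ are backward invariant. We have
$$
\prod_{j=1}^d\frac{\gamma_j(t)-x}{\gamma_j(t)-y}=\frac{\gamma(t)-p(x)}{\gamma(t)-p(y)} .
$$
Each quotient describes a loop in $\mathbb C-\{0\}$ based at $1$. Its winding number around $0$ is non-zero exactly when the line separates the two points. Winding numbers add, so some $\gamma_j$ separates $x$ from $y$.

Thus no point of the connected set $p(Y(x))$ can be separated from $p(x)$, which proves the inclusion. If $Y(p(x))$ is trivial, then $Y(x)$ is finite and connected. ∎

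**Proposition 3.2 (Continua With Univalent Dynamics).** *Let $Y$ be a full continuum with more than one point, such that $f(Y)\subset Y$ and $f$ is univalent near $Y$. Suppose that a fixed ray $R$ lands at a repelling fixed point $z\in Y$. Then $Y$ meets the closure of a fixed bounded Fatou component.*

*Proof.* The sets $f^k(Y)$ are nested continua containing $z$, and they are full by univalence. So their intersection $X$ is a full continuum with $f(X)=X$. If $X=\{z\}$, then the forward invariant sets $f^k(Y)$ shrink to the repelling point $z$. This forces $f^k(Y)=\{z\}$ for large $k$, contrary to univalence. Hence $\varphi=\varphi_X$ is defined.

The map $F=\varphi\circ f\circ\varphi^{-1}$ is defined and univalent on an annulus $\rho<|u|<1$, and $|F(u)|\to1$ as $|u|\to1$. By Schwarz reflection it extends univalently across $\partial\mathbb D$, where it is an orientation preserving diffeomorphism. It is not the identity, because $f$ is not. By Theorem A.2, the curve $\varphi(R)$ ends at a point of $\partial\mathbb D$, and $F$ fixes this point.

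Let $A$ be a component of $\partial\mathbb D$ minus the fixed points of $F$. Then $F(A)=A$, and all orbits in $A$ converge monotonically to one endpoint $\zeta$. Therefore $0<F'(\zeta)\le1$, and by Theorem A.4 all orbits in a neighborhood of $A$ converge to $\zeta$. Inside this neighborhood, choose a connected open one-sided neighborhood $N\subset\mathbb D$ of $A$, and put $V=\varphi^{-1}(N)$.

The orbits of points of $V$ tend to $X$, so they are bounded. Hence $V$ lies in a bounded Fatou component $U$. Since $F(A)=A$, the set $f(V)$ meets $V$, so $U$ is fixed. Finally, $\overline V$ meets $X\subset Y$. ∎

*Remark.* The map $F$ is an external map in the sense of Douady and Hubbard [DH]; in the univalent case it is the circle map of Pérez-Marco [PM]. The passage from a non-repelling point of $F$ to a Fatou component occurs in the proof of [BOPT, Theorem B], which credits ideas of Lyubich. Here the ray supplies a fixed point of $F$, so Mañé's theorem is not needed. Passing to $X$ removes the need to know that $Y$ is a component of its preimage.

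**Theorem 3.3 (Triviality of Fibers at Repelling Points).** *Let $z$ be a repelling periodic point or an iterated preimage of one. Suppose that each point of its forward orbit can be separated from each critical value, and from each point in the closure of a periodic bounded Fatou component. Then $Y(z)$ is trivial.*

*Proof.* By Lemma 3.1 we may assume that $z$ is periodic. By Theorem A.1, some iterate $f$ fixes $z$ and a ray landing at $z$. The fibers $Y_j=Y(p^j(z))$ are full continua with $p(Y_j)\subset Y_{j+1}$. In particular, $f(Y_0)\subset Y_0$.

By hypothesis, $Y_{j+1}$ contains no critical value, so it has a simply connected neighborhood without critical values. The map $p$ is univalent on each component of the preimage of this neighborhood, and one of these components contains $Y_j$. Composing, we see that $f$ is univalent near $Y_0$.

Again by hypothesis, $Y_0$ avoids the closures of all periodic bounded Fatou components. By Proposition 3.2, it is a single point. ∎

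*Remark.* The proof gives slightly more. Points of $V$ lie outside $X$ and their orbits tend to $X$, so they are not recurrent, and $U$ is not a Siegel disk. By the classification of fixed Fatou components, these orbits converge to an attracting or parabolic fixed point, which lies in $X$. So it suffices to separate the orbit of $z$ from the critical values and from the attracting and parabolic periodic points. No hypothesis on Siegel disks is needed.

## 4. Polynomials Without Indifferent Orbits

In this section $p$ has no indifferent periodic point, and $Q=\mathbb Q/\mathbb Z$. An iterate $f$ of degree $D$ then has $D$ distinct fixed points in $\mathbb C$, but only $D-1$ fixed rays. So some fixed point is not the landing point of a fixed ray. We show that this familiar count works for every forward invariant full continuum with more than one point.

**Proposition 4.1 (A Fixed Point Without Fixed Ray).** *Let $Y$ be a full continuum with more than one point and $f(Y)\subset Y$. Then $Y$ contains a fixed point at which no fixed ray lands.*

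*Proof.* Put $\Omega=\overline{\mathbb C}-Y$ and $\varphi=\varphi_Y$. Since $f^{-1}(\Omega)\subset\Omega$, we can define
$$
M=\frac{\varphi\circ f}{\varphi}\qquad\text{on } f^{-1}(\Omega).
$$
This function is holomorphic. Its only zero is at $\infty$ and has order $D-1$. For $r<1$, the set $\{|M|\le r\}$ lies in the compact set $\{|\varphi\circ f|\le r\}$. Hence $M:M^{-1}(\mathbb D)\to\mathbb D$ is proper of degree $D-1$. So for every $\varepsilon>0$, the open set
$$
W_\varepsilon=\{\,|M|<1,\ |M-1|<\varepsilon\,\}
$$
has at most $D-1$ components.

Suppose that the claim fails. To each of the $D$ fixed points $x\in\mathbb C$ we assign a point $\zeta_x\in\overline{\mathbb D}$ that lies in the closure of $\varphi(W_\varepsilon)$ for every $\varepsilon$.

- If $x\notin Y$, take $\zeta_x=\varphi(x)$. This works because $M(x)=1$ and $M$ is non-constant, hence open, near $x$.
- If $x\in Y$, a fixed ray $R$ lands at $x$. It lies in $\Omega$ because $Y\subset K$. Let $\zeta_x\in\partial\mathbb D$ be the endpoint of $\varphi(R)$, given by Theorem A.2. Choose $x_n\in R$ with $f(x_{n+1})=x_n$. Then $\varphi(x_n)\to\zeta_x$, so
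$$M(x_{n+1})=\varphi(x_n)/\varphi(x_{n+1})\to1 .$$
Since $|\varphi(x_n)|$ tends to $1$ from below, $|M(x_{n+1})|<1$ for infinitely many $n$. So $W_\varepsilon$ contains infinitely many $x_n$.

By Theorem A.2 the $D$ points $\zeta_x$ are distinct. Let $\delta>0$ be smaller than all their mutual distances. For each $\varepsilon$, two of them lie in the closure of the same component of $\varphi(W_\varepsilon)$. Hence $W_\varepsilon$ contains a curve $C_\varepsilon$ with $\operatorname{diam}\varphi(C_\varepsilon)\ge\delta$. On this curve $|\varphi\circ f-\varphi|<\varepsilon$, so the curve $\varphi(f(C_\varepsilon))$ has diameter at least $\delta-2\varepsilon$.

Now consider
$$
h(u)=\prod_{y:\ \varphi(f(y))=u}\bigl(u-\varphi(y)\bigr),\qquad u\in\mathbb D,
$$
where the $D$ points $y$ are counted with multiplicity. The product is symmetric in these points, so $h$ is holomorphic, and $|h|\le2^D$. On $\varphi(f(C_\varepsilon))$ one factor has modulus less than $\varepsilon$, so there $|h|\le2^{D-1}\varepsilon$. Koebe's Lemma A.3 gives $h\equiv0$. But $h(u)=0$ only if $\varphi^{-1}(u)$ is one of the finitely many fixed points of $f$. This is a contradiction. ∎

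*Remark.* The statement is a case of the fixed point theorem of Blokh and Oversteegen ([BO, Section 4], [BFMOT, Theorem 7.5.2]), which also allows parabolic points and certain non-invariant continua. Related counts go back to Goldberg and Milnor [GM]. We know of no earlier source for the proof above. For $Y=K$, the function $M$ is a constant multiple of $\varphi^{D-1}$, and the $D-1$ components of $W_\varepsilon$ correspond to the fixed rays.

**Lemma 4.2 (Separating Attracting Points).** *An attracting fixed point $w$ of $f$ can be separated from every $z\in\partial K$.*

*Proof.* We use the standard landing argument for periodic rays. Let $\psi:\mathbb D\to U$ be a Riemann map onto the Fatou component of $w$, with $\psi(0)=w$. Then $B=\psi^{-1}\circ f\circ\psi$ is a finite Blaschke product with an attracting fixed point at $0$. So it has degree at least $2$, and it has infinitely many periodic points $\eta\in\partial\mathbb D$.

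If $B^m(\eta)=\eta$, then $(B^m)'(\eta)>0$, so the hyperbolic distance from $t\eta$ to $B^m(t\eta)$ stays bounded as $t\nearrow1$. Hyperbolic disks of bounded radius in $U$ become small near $\partial U$. Hence every limit point of the internal ray $\psi(t\eta)$ is fixed by $f^m$. The limit set is connected, so this ray lands at a periodic point of $\partial U$, which must be repelling.

Two internal rays cannot land at the same point $a$. They would bound a Jordan domain in $K$, hence in $U$. Then $\psi-a$ would tend to $0$ along an arc of $\partial\mathbb D$, contrary to Lemma A.3.

So two of these internal rays land at distinct points other than $z$. Adding periodic external rays at these points (Theorem A.1), we get a separation line through $w$ that avoids $z$. Push it off $w$ so that $w$ and $z$ lie on different sides. ∎

**Theorem 4.3 (Rational Rays Have Trivial Impressions).** *Let $p$ have connected Julia set and no indifferent periodic point, and let $Q=\mathbb Q/\mathbb Z$.*

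1. *The landing point of every rational ray has trivial fiber, and the impression of the ray is this point.*
2. *Any two fibers are equal or disjoint.*
3. *Every impression lies in a fiber, and every fiber meeting $\partial K$ contains an impression.*

*Proof.* (1) By Theorem A.1 and Lemmas 2.3 and 3.1, it suffices to show that the fiber $Y$ of a repelling periodic point $z$ is trivial. Choose an iterate $f$ that fixes $z$ and a ray landing at $z$. Then $f(Y)\subset Y$. If $Y\ne\{z\}$, Proposition 4.1 gives a fixed point $w\in Y$ at which no fixed ray lands. In particular $w\ne z$. By Lemma 4.2, $w$ is not attracting, so it is repelling.

By Theorem A.1, a cycle of $q\ge2$ rays of $f$ lands at $w$. These rays cut the plane into $q$ sectors, each bounded by a separation line. Therefore $Y-\{w\}$ lies in the sector $S$ containing $z$. Near $w$, the map $f$ is an orientation preserving homeomorphism that permutes the $q$ rays and fixes none. So it sends the points of $S$ near $w$ into another sector. The continuum $Y$ contains such points, which contradicts $f(Y)\subset Y$.

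(2) Let $y\in Y(x)$. We claim that $Y(x)\subset Y(y)$. If a rational ray lands at $x$, this is clear from (1). Otherwise, suppose that a line separates $y$ from some $y'\in Y(x)$. It can contain $x$ only if $x$ is an interior point of $K$, and in that case we push it off $x$. It then separates $x$ from $y$ or from $y'$, which is impossible. Since $Y(x)$ is connected, the claim follows.

In particular $x\in Y(y)$, so $Y(x)=Y(y)$ by symmetry. Two fibers with a common point $y$ are thus both equal to $Y(y)$.

(3) By (1) and Lemma 2.3, every impression lies in the fiber of each of its points. The impressions cover $\partial K$, so (2) finishes the proof. ∎

*Remark.* For $p(z)=z^d+c$ this is [S, Corollary 3.9]; parts (2) and (3) are the "nice" property asserted there. It applies to infinitely renormalizable maps of this form, since all their periodic orbits are repelling. For general polynomials the triviality of these impressions is due to Kiwi [K1, K2], who also allows parabolic orbits. The sector argument in (1) is standard; see for instance [GP, Lemma 3.2].

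## A. Classical Results on Rays and Riemann Maps

**Theorem A.1 (Landing of Rational Rays).** *For a polynomial with connected Julia set, every rational ray lands at a point that eventually maps to a repelling or parabolic periodic point. Every repelling periodic point is the landing point of a periodic ray.*

See [M, Section 18].

**Theorem A.2 (Curves Under the Riemann Map).** *Let $X$ be a full continuum with more than one point. If a curve in $\overline{\mathbb C}-X$ ends at a point of $X$, then its image under $\varphi_X$ ends at a point of $\partial\mathbb D$. Curves with different endpoints have images with different endpoints.*

See [P2, Proposition 2.14].

**Lemma A.3 (Koebe's Lemma).** *Let $h$ be bounded and holomorphic in $\mathbb D$. Suppose that there are curves $C_n\subset\mathbb D$, with diameters bounded away from zero, such that $\sup_{C_n}|h|\to0$. Then $h\equiv0$.*

See [P1, Section 9.1].

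**Theorem A.4 (Attracting and Parabolic Basins are Open).** *Let $F$ be univalent and not the identity on a domain $G$, with a fixed point $\zeta\in G$ such that $0<F'(\zeta)\le1$. Then the points of $G-\{\zeta\}$ whose orbits stay in $G$ and converge to $\zeta$ form an open set.*

This is clear if $F'(\zeta)<1$. If $F'(\zeta)=1$, it is part of the Leau–Fatou Flower Theorem [M, Section 10].
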